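# Pairing at arbitrarily weak repulsion in the one-dimensional d-p model

Claude

*Autonomous unpublished manuscript*

## Abstract

We study the one-dimensional d-p model of a Cu-O chain analytically. For weak coupling we prove a two-sided operator inequality, uniform in system size and particle number, which compares the doped band insulator (filling $n=2$) with Hubbard chains. It shows that pure repulsion binds carriers into singlet pairs in the infinite chain. Above $n=2$ this happens for all sufficiently small $U_d\ge0$ and $U_{pd}>0$, whatever their ratio. Below $n=2$ the pairing boundary is $U_d=\kappa U_{pd}^2+O(U_{pd}^3)$, with $\kappa$ given in closed form. At doping of order $U_{pd}^2$, the equation of state, the finite-size spectrum and the correlation functions converge to those of the attractive Gaudin-Yang gas, a Luther-Emery liquid with $1<K_\rho<2$. We also obtain the exact stability condition of the half-filled insulator at $U_{pd}=\infty$.

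## 1. Introduction

Whether repulsion alone can produce superconductivity is a central question for the copper oxides. Charge-transfer fluctuations driven by the Cu-O repulsion $U_{pd}$ were an early candidate [1], and the d-p chain is the simplest place to test them.

Sano and Ōno [2] diagonalized chains of up to six cells. They found $K_\rho>1$, the criterion for dominant superconducting correlations, near phase separation at strong repulsion. Their weak-coupling analysis allowed no superconductivity in the repulsive quadrant. Related cluster results appear in [3,4].

Monte Carlo simulations by Sandvik and Sudbø [5] later indicated that pairing does not dominate close to half-filling, but does at higher filling. For $n=1.75$, $U_d=6t$ and $\Delta=2t$, they found $K_\rho>1$ when $1.4\lesssim U_{pd}/t\lesssim1.7$. All this evidence is numerical and concerns $U_{pd}\gtrsim t$.

Here we prove that pairing occurs in the infinite chain and needs no threshold in $U_{pd}$. The mechanism is the interband polarization identified by Crépel and Fu, and by Crépel, Cea, Fu and Guinea, through perturbative effective Hamiltonians for two-dimensional insulators [6]. Our contribution is a bound on all the remaining terms that holds at every size and density, and the results for the d-p chain that follow from it.

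Section 2 introduces the model and the known results that we use. Section 3 gives the inequality, its consequences, and a separate exact result at half-filling. Section 4 discusses their scope.

## 2. Model and Luttinger liquid relation

On a periodic ring with an even number $L$ of cells, the Hamiltonian of [2] is

$$
-t\sum_{\langle ij\rangle\sigma}(p^\dagger_{i\sigma}d_{j\sigma}+{\rm h.c.})+\Delta\sum_i n^p_i+U_d\sum_jn^d_{j\uparrow}n^d_{j\downarrow}+U_{pd}\sum_{\langle ij\rangle}n^p_in^d_j, \tag{1}
$$

with $t,\Delta>0$. The filling is $n=N_e/L$. To treat both sides of $n=2$ together, consider

$$
H=-t\sum_{x\sigma}\big[f^\dagger_{x\sigma}(c_{x\sigma}-c_{x+1,\sigma})+{\rm h.c.}\big]-\Delta N_f+\sum_x\big(U_cn^c_{x\uparrow}n^c_{x\downarrow}+U_fn^f_{x\uparrow}n^f_{x\downarrow}\big)+VB, \tag{2}
$$

where $B=\sum_xn^c_x(n^f_x+n^f_{x-1})$ and $V=U_{pd}$. After alternating sign changes, (1) takes this form in two ways, up to a constant and a multiple of $N_e$:

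* **Electron side:** $(c,f)=(p,d)$ and $(U_c,U_f)=(0,U_d)$.
* **Hole side:** $(c,f)=(d^\dagger,p^\dagger)$ and $(U_c,U_f)=(U_d,0)$, with $\Delta$ replaced by $\Delta-U_d$.

Put $\tau_k=-t(1-e^{ik})$, $R_k=(\Delta^2+4|\tau_k|^2)^{1/2}$ and $\varepsilon_k=(R_k-\Delta)/2$. The normalized modes

$$a_k\propto(\Delta+\varepsilon_k)c_k+\bar\tau_kf_k,\qquad b^\dagger_{-k}\propto(\Delta+\varepsilon_k)f_k-\tau_kc_k$$

turn the free Hamiltonian into a constant plus

$$H_0=\sum_{k\sigma}\big[\varepsilon_ka^\dagger_{k\sigma}a_{k\sigma}+(\Delta+\varepsilon_k)b^\dagger_{k\sigma}b_{k\sigma}\big].$$

The coefficients are analytic in $k$. In the Wannier modes $a_x,b_x$, the Hamiltonian $H$ is real and its terms decay exponentially.

Let $\Omega$ be the vacuum of these modes. The conserved carrier numbers are $Q_\sigma=N_{a\sigma}-N_{b\sigma}$, and $Q=Q_\uparrow+Q_\downarrow$. We write

$$\pi_x=a_{x\downarrow}a_{x\uparrow},\qquad D=\sum_x\pi_x^\dagger\pi_x,\qquad \omega_k=2-2\cos k,\qquad t_*=t^2/\Delta.$$

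Note that $\varepsilon_k=t_*\omega_k/(1+\varepsilon_k/\Delta)$.

Our reference model is the Hubbard chain ${\cal H}(t_*,g)=t_*\sum\omega_ka^\dagger_{k\sigma}a_{k\sigma}+gD$. As $L\to\infty$, its two-particle ground energy tends to $4t_*-(16t_*^2+g^2)^{1/2}$ for $g<0$, and to zero otherwise.

For $g=-4t_*u<0$, the Bethe ansatz [7] gives its ground-state density $\delta$ and energy density $e$:

$$
\xi(y)+\int_{-y_0}^{y_0}\frac{2\,\xi(y')\,dy'}{\pi[4+(y-y')^2]}={\rm Re}\frac1{S(y)},\qquad
\delta=\frac{2u}\pi\int_{-y_0}^{y_0}\xi,\qquad
e=\frac{4t_*u}\pi\int_{-y_0}^{y_0}(1-{\rm Re}\,S)\,\xi, \tag{3}
$$

where $S(y)=[1-u^2(y-i)^2]^{1/2}$. As $u\to0$, the right side of the integral equation tends to 1, and

$$
\frac\delta u\to\rho=\frac2\pi\int_{-y_0}^{y_0}\xi,\qquad \frac e{t_*u^3}\to e_{\rm GY}(\rho)=\frac2\pi\int_{-y_0}^{y_0}(y^2-1)\,\xi. \tag{4}
$$

This is the equation of state of the Gaudin-Yang gas [8],

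$$H_{\rm GY}=-\sum_i\partial_i^2-4\sum_{i<j}\delta(x_i-x_j).$$

We quote the following properties of this gas [9]. The function $e_{\rm GY}$ is strictly convex, and there is a spin gap at every density. The Luttinger relation between the charge velocity $v_c$ and the susceptibility $\chi_c$ gives

$$
K_\rho=\frac\pi2v_c\chi_c=2\xi(y_0)^2\in(1,2), \tag{5}
$$

with $K_\rho\to2$ as $\rho\to0$. Singlet pair correlations decay as $r^{-1/K_\rho}$ and dominate the charge-density-wave correlations, which decay as $r^{-K_\rho}$.

## 3. Analytical results

Define

$$
v=(V^2+|U_c|)^{1/2},\qquad \lambda=|U_f|+v,\qquad g=U_c-\kappa V^2,
$$

$$
\kappa=16\int_{-\pi}^{\pi}\frac{dk}{2\pi}\frac{|\tau_k|^2}{R_k^3}=\frac8\pi\,\frac{{\bf K}(m)-{\bf E}(m)}{\sqrt{\Delta^2+16t^2}},\qquad m=\frac{16t^2}{\Delta^2+16t^2}. \tag{6}
$$

Here ${\bf K}$ and ${\bf E}$ are the complete elliptic integrals with parameter $m$. All constants $C$ depend only on $t$ and $\Delta$, locally uniformly.

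### 3.1 Comparison inequality

**Theorem 1.** There are $\lambda_0,C>0$ with the following property. For $\lambda<\lambda_0$ and $L\ge1/\lambda$, there are real numbers $E,\mu$ and a unitary $W$, conserving charge, spin and momentum, such that $\tilde H=W^\dagger HW-E-\mu Q$ satisfies

$$
\pm(\tilde H-H_0-gD)\le C\lambda\,(H_0+v^2D) \tag{7}
$$

on the whole Fock space.

The proof has five steps. It uses the quasi-adiabatic flow [10] and relative bounds of the kind used to prove stability of gaps [11]. The doped system is gapless, so we must control the band edge as well as the vacuum.

**Step 1: locality.** An *interval* is either an arc of at most $L/2$ cells or the whole ring. The *hull* of a set of cells is the smallest interval containing it.

An operator has *size* $\eta$ if it is a sum of even operators $O_X$, supported on intervals in the $a,b$ variables, with

$$\sup_x\sum_{X\ni x}|X|^j\|O_X\|\le C_j\eta\quad\text{for every }j.$$

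The constants $C_j$ must be independent of $L$ and of the couplings. We use three standard consequences of Lieb-Robinson bounds [12]:

* A commutator of operators of sizes $\eta$ and $\eta'$ has size $\eta\eta'$.
* Evolution for a bounded time under a possibly time-dependent generator of size 1 preserves sizes.
* Evolution under $H$ for a time $s$ preserves sizes, with constants growing polynomially in $|s|$.

We also need a canonical decomposition. Expand $O$ in normal-ordered monomials, and let $O_{[I]}$ collect those with hull $I$.

Deleting all monomials not supported in a given set does not increase the norm, because it is the compression to states that are empty outside that set. Inclusion-exclusion at the two ends of an arc $I$ therefore gives $\|O_{[I]}\|\le4\sum_{X\supset I}\|O_X\|$. The term whose hull is the ring is obtained by subtraction, and has norm at most $CL^2\|O_{\rm ring}\|$. Since $X$ has at most $|X|^2$ subintervals, the canonical decomposition also has size $\eta$.

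Suppose $O$ annihilates all states with no $b$ and at most $j$ particles $a$. By induction on $j$, it has no monomial whose annihilators consist of at most $j$ operators $a$ and nothing else. Hence each $O_{[I]}$ annihilates all states with no $b$ and at most $j$ particles $a$ in $I$.

In particular, if $O$ is self-adjoint and $O\Omega=E\Omega$, the case $j=0$ gives

$$
\pm(O-E)\le C\eta\,(N_a+N_b). \tag{8}
$$

**Step 2: the unitary.** Write $z=(U_f,V,U_c)$. Choose a real odd function $F$, with all absolute moments finite, such that $\int F(s)e^{i\omega s}ds=i/\omega$ for $|\omega|\ge\Delta/2$ [10]. For $0\le\theta\le1$ set

$$
G_\theta=\int F(s)\,e^{isH(\theta z)}[H(z)-H(0)]\,e^{-isH(\theta z)}ds,\qquad \partial_\theta W_\theta=iG_\theta W_\theta,\qquad W_0=1.
$$

The unitary $W=W_1$ is real and conserves charge, spin and momentum.

By Step 1, $G_\theta$ and $W_\theta^\dagger H(\theta z)W_\theta-H(0)$ have size $\lambda$. Their $z$-derivatives up to third order have size 1. Indeed, Duhamel's formula expresses these derivatives through finitely many commutators and evolutions, and $F$ absorbs the polynomial growth in $s$.

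By the formula for the derivative of an eigenvector, $W_\theta$ transports any simple eigenvector that is isolated by $\Delta/2$ *within its own symmetry sector*. Let

$$A_\sigma=a^\dagger_{k=0,\sigma}=c^\dagger_{k=0,\sigma},\qquad\Psi_\sigma=A_\sigma\Omega,\qquad\Psi_2=A_\uparrow A_\downarrow\Omega.$$

Consider the sectors of $Q_\uparrow$, $Q_\downarrow$ and momentum that contain $\Omega$ and $\Psi_\sigma$. In each, every state orthogonal to the given vector contains a $b$. The gaps of $H_0$ in these sectors are therefore at least $\Delta$.

Suppose these gaps stay above $\Delta/2$ up to some $\theta$. Then (8) applies to $W_\theta^\dagger H(\theta z)W_\theta-H(0)$. In these sectors $N_a+N_b\le1+2H_0/\Delta$, so the min-max principle shows that the gaps are at least $\Delta-C\lambda>3\Delta/4$. By continuity they stay open up to $\theta=1$.

Thus $\Omega$ and $\Psi_\sigma$ are exact eigenvectors of $W^\dagger HW$. Call their eigenvalues $E$ and $E+\mu$. Then $Y(z)=\tilde H-H_0$ satisfies

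$$
Y\Omega=Y\Psi_\uparrow=Y\Psi_\downarrow=0,\qquad Y(0)=0. \tag{9}
$$

In the canonical decomposition of $W^\dagger HW$, the number $E$ is the constant term and $\mu$ is a row sum of the one-body kernel. Hence the derivatives of $Y$ up to third order also have size 1.

**Step 3: a lemma on the band edge.** The one-particle part of the following argument parallels the analysis of parent Hamiltonians of the W state in [13].

**Lemma.** Let $Y$ be real, self-adjoint, translation invariant and of size $\eta$. Suppose that it conserves both $Q_\sigma$ and annihilates $\Omega,\Psi_\uparrow,\Psi_\downarrow$. Put $\gamma=L\langle\Psi_2,Y\Psi_2\rangle$. Then $|\gamma|\le C\eta$, and for $0<\epsilon\le1$,

$$
\pm(Y-\gamma D)\le C\eta\,(H_0/\epsilon+\epsilon D). \tag{10}
$$

If also $Y\Psi_2=0$, then $\pm Y\le C\eta H_0$.

*Proof.* With spin sums understood, let

$$h_X=\sum_{x\in X}b_x^\dagger b_x+\sum_{x,x+1\in X}(a_x-a_{x+1})^\dagger(a_x-a_{x+1}),$$

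and let $P_X$ project onto its kernel. The only zero modes are the two uniform $a$ modes, so $h_X\ge|X|^{-2}(1-P_X)$. Also $h_{\rm ring}\le CH_0$.

Call an operator $O$ supported in $X$ *hard* if $OP_X=0$. Put $\alpha_{xx'}=a_{x'\downarrow}a_{x\uparrow}$. Then $a_{x\sigma}-a_{y\sigma}$, $a_{x\sigma}a_{y\sigma}$ and $\alpha_{xx'}-\alpha_{yy'}$ are hard. For hard $O$ and $O'$,

$$\pm(O^\dagger O'+{\rm h.c.})\le2|X|^2\|O\|\|O'\|\,h_X.$$

A sum of such terms with size $\eta$ is therefore bounded above and below by $\pm C\eta H_0$. We call it *negligible*. Negligible operators annihilate $\Omega$, $\Psi_\sigma$ and $\Psi_2$.

For a vector $\phi$ supported in $I$, let $T_I(\phi)$ be its creation polynomial times the vacuum projection on $I$. Then $\|T_I(\phi)\|=\|\phi\|$. If every component of $\phi$ contains a $b$, then $T_I(\phi)^\dagger$ is hard.

*One particle.* Take the part of $Ya_y^\dagger\Omega$ that contains $b$ particles. Split it as $\sum_I\phi_{y,I}$ according to the hull $I$ of the occupied cells. Only canonical terms with $X\supset I\cup\{y\}$ contribute, so

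$$\|\phi_{y,I}\|\le\sum_{X\supset I\cup\{y\}}\|Y_{[X]}\|.$$

The condition $Y\Psi_\sigma=0$ gives $\sum_y\phi_{y,I}=0$. Denoting an average over $I$ by a bar, we obtain

$$Z_1=\sum_{y,I}T_I(\phi_{y,I})\,a_y=\sum_{y,I}T_I(\phi_{y,I})(a_y-\bar a_I).$$

Thus $Z_1+Z_1^\dagger$ is negligible.

The $b$-free part of $Ya_y^\dagger\Omega$ defines a real symmetric kernel $\zeta$ with zero row sums. So

$$\sum\zeta_{xy}a_x^\dagger a_y=-\tfrac12\sum\zeta_{xy}(a_x-a_y)^\dagger(a_x-a_y)$$

is negligible too. Subtracting both operators, for each spin, we may assume that $Y$ annihilates every $a^\dagger_{y\sigma}\Omega$.

*Two particles.* Now only terms with $X\ni y,y'$ act on $a_y^\dagger a^\dagger_{y'}\Omega$. Define $Z_2=\sum T_I(\phi_{yy',I})a_{y'}a_y$ to reproduce the $b$-containing part of this action. Let $Z_3$ be the two-body operator that reproduces the $b$-free part. Both have size $\eta$, by the same estimate as before.

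The remainder $Y-Z_2-Z_2^\dagger-Z_3$ annihilates all $b$-free states with at most two particles. Its canonical terms are self-adjoint and hard, so it is negligible. The equal-spin terms of $Z_2+Z_2^\dagger$ and of $Z_3$ are also negligible.

In the opposite-spin terms of $Z_2$, replace $\alpha_{yy'}$ by $\bar\pi_I$. The error is negligible, and what remains is

$$\sum_IT_I(\Phi_I)\,\bar\pi_I,\qquad\Phi_I=\sum_{yy'}\phi_{yy',I}.$$

The opposite-spin part of $Z_3$ has the form $\sum w(xx';yy')\,\alpha^\dagger_{xx'}\alpha_{yy'}$. We use the identity

$$
\alpha^\dagger_{xx'}\alpha_{yy'}=(\alpha_{xx'}-\pi_y)^\dagger(\alpha_{yy'}-\pi_x)+\alpha^\dagger_{xx'}\pi_x+\pi_y^\dagger\alpha_{yy'}-\pi_y^\dagger\pi_x .
$$

The first term on the right contributes a negligible operator. Put $r_{xx'}=\sum_{yy'}w$ and $s_{xy}=\sum_{x'y'}w$. By translation invariance both have row sums $\gamma$, which shows that $|\gamma|\le C\eta$. Since $s$ is real and symmetric,

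$$\sum s_{xy}\pi_y^\dagger\pi_x=\gamma D-\tfrac12\sum s_{xy}(\pi_x-\pi_y)^\dagger(\pi_x-\pi_y).$$

Collecting terms, we find that, up to a negligible operator,

$$
Y-\gamma D=\sum_IT_I(\Phi_I)\,\bar\pi_I+\sum_{xx'}r_{xx'}(\alpha_{xx'}-\pi_x)^\dagger\pi_x+{\rm h.c.} \tag{11}
$$

The vectors $\Phi_I$ and the numbers $r_{xx'}$ are the components of $L\,Y\Psi_2$. They vanish if $Y\Psi_2=0$, which proves the last assertion.

In general, each term of (11) has the form $O^\dagger\pi_x+{\rm h.c.}$ with $O$ hard. By the Schwarz inequality it is bounded by $\|O\|\,[(1-P_X)/\epsilon+\epsilon\,\pi_x^\dagger\pi_x]$. Summing gives (10). ∎

**Step 4: cancellation at first order.** Split $Y=Y'+Y''$, where

$$Y'=Y(U_f,0,0)+V\,\partial_VY(U_f,0,0).$$

By Taylor's formula, $Y'$ has size $\lambda$ and $Y''$ has size $v^2$. Both satisfy the hypotheses of the Lemma. We claim that $Y'\Psi_2=0$.

At $V=U_c=0$, the Hamiltonian (2) contains $c$ only through the differences $c_x-c_{x+1}$. It therefore commutes with $A_\sigma$, and so do $G_\theta$ and $W_\theta$. Hence $\mu=0$ at this point, and $Y(U_f,0,0)\Psi_2=0$.

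Next, $B$ is linear in the annihilators $c$, so

$$\{[B,A_\uparrow],A_\downarrow\}=0.$$

At $V=U_c=0$, the derivative $\partial_V(W^\dagger HW)$ is a sum of integrals of terms $O_1BO_2$, with $O_1,O_2$ commuting with $A_\sigma$. It obeys the same identity, as do $Q$ and constants. Hence so does $\partial_VY$. Applying the identity to $\Omega$ and using (9) gives $\partial_VY\,\Psi_2=0$, which proves the claim.

Apply the Lemma to $Y'$, and to $Y''$ with $\epsilon=v$. This gives

$$
\pm\big(Y-\gamma(z)D\big)\le C\lambda H_0+Cv^3D. \tag{12}
$$

Moreover, $\gamma$ and $\partial_V\gamma$ vanish at $(U_f,0,0)$, and the derivatives of $\gamma$ up to third order are bounded. Therefore

$$
\gamma(z)=U_c\,\partial_{U_c}\gamma(0)+\tfrac12V^2\partial_V^2\gamma(0)+O(\lambda v^2). \tag{13}
$$

**Step 5: the two coefficients.** Fix $L$, and let $e_0,e_1,e_2$ be the eigenvalues of $H$ that issue from $\Omega,\Psi_\uparrow,\Psi_2$. Each is simple in its sector. The eigenvalue of $H_0+Y$ that issues from $\Psi_2$ is $e_2-2e_1+e_0$.

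Since $\partial_VY(0)\Psi_2=0$, the coefficients of $U_c$ and $V^2$ in this eigenvalue are those of $\gamma/L$. We can thus compute them by ordinary perturbation theory for $H$.

Filling the mode $A_\sigma$ adds $1/L$ to $\langle n^c_{x\sigma}\rangle$. Hence $\partial_{U_c}\gamma(0)=1$.

For the other coefficient, let $\nu_\sigma$ be the occupation of that mode and write

$$B=\tilde B+\frac2L(\nu_\uparrow+\nu_\downarrow)N_f+\sum_\sigma(A_\sigma\Gamma_\sigma+{\rm h.c.}).$$

Here $\tilde B$ and $\Gamma_\sigma$, like $H_0$, do not involve the two zero modes. The last sum changes $\nu_\sigma$. Its second-order contribution is a function of $\nu_\uparrow$ plus a function of $\nu_\downarrow$, and drops out of the second difference.

Of the remaining terms, only the one quadratic in $\nu_\uparrow+\nu_\downarrow$ survives. The interband matrix element of $N_f$ has modulus $|\tau_k|/R_k$, and the excitation energy is $R_k$. Thus

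$$\tfrac12\partial_V^2\gamma(0)=-2L\Big(\frac2L\Big)^2\sum_{k\sigma}\frac{|\tau_k|^2}{R_k^3}=-\kappa+O(1/L).$$

Together with (12) and (13), this proves Theorem 1. ∎

### 3.2 Phase diagram near $n=2$

We now pass to the integrable Hubbard chain. Assume $v>0$, and put

$$t_\pm=(1\pm C\lambda)t_*,\qquad g_\pm=g\pm C\lambda v^2.$$

The shift of $\Delta$ on the hole side is $O(v^2)$ and is absorbed in these errors. On $b$-free states, (7) and $\varepsilon_k\le t_*\omega_k$ give $\tilde H\le{\cal H}(t_+,g_+)$ as quadratic forms.

For the lower bound, split the $a$ modes at $|k|=\Lambda=(C_1v)^{1/2}$, and label the two groups by $<$ and $>$. Then

$$\pi_x-\pi_x^<=a_{x\downarrow}a^>_{x\uparrow}-a^<_{x\uparrow}a^>_{x\downarrow},$$

so $\sum_x(\pi_x-\pi_x^<)^\dagger(\pi_x-\pi_x^<)\le2N_>$. The Schwarz inequality gives

$$\pm(D-D_<)\le vD_<+4N_>/v.$$

The coefficient of $D$ is $O(v^2)$, while each high mode costs at least $\Lambda^2/C$. Choosing $C_1$ large and enlarging $C$, we obtain

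$$
\tilde H\ge{\cal H}_<(t_-,g_-)+v\,(N_>+N_b), \tag{14}
$$

where ${\cal H}_<$ is the compression of ${\cal H}$ to the low modes.

Fix $Q=q$. Since $D_<\le(q+N_b)/2$, the right side of (14) is at least $v/2$ whenever $N_>+N_b\ge1$, provided $\lambda$ is small enough for this $q$. The min-max principle then gives, in each sector of spin and momentum,

$$
{\cal E}_j(t_-,g_-)\le\tilde E_j\le{\cal E}_j(t_+,g_+)\qquad\text{whenever }\tilde E_j<v/2. \tag{15}
$$

Here $\tilde E_j$ and ${\cal E}_j$ are the ordered levels of $\tilde H$ and of the $q$-particle Hubbard chain.

Let $E_q$ be the ground energy of $H$ with $q$ carriers. Equation (15) gives $E_0=E$ and $E_1=E+\mu$. For $q=2$, insert the Hubbard energy quoted in Section 2, and note that triplets do not feel $D$. This proves the following.

**Theorem 2.** Fix sufficiently small couplings, and let $E_B$ be any limit point of $2E_1-E_0-E_2$ as $L\to\infty$. If $g>C\lambda v^2$, then $E_B=0$. If $g<-C\lambda v^2$, then

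$$
E_B=\frac{\Delta}{8t^2}\big[\,|g|+O(\lambda v^2)\big]^2>0. \tag{16}
$$

In the latter case the pair is a singlet, and $E_B$ is also the gap to the lowest triplet.

On the electron side, $v=U_{pd}$ and $g=-\kappa U_{pd}^2$. Pairs therefore form for **all** sufficiently small $U_d\ge0$ and $U_{pd}>0$, including $U_d\gg U_{pd}$, with

$$E_B=\frac{\kappa^2\Delta}{8t^2}\,U_{pd}^4\,\big[1+O(U_d+U_{pd})\big].$$

On the hole side, the paired and unpaired regions are separated by

$$
U_d=\kappa U_{pd}^2+O(U_{pd}^3), \tag{17}
$$

with pairing at smaller $U_d$. For the parameters $t=1$, $\Delta=2$ of [2], formula (6) gives $\kappa\simeq0.614$.

Two-particle binding could also signal phase separation, so we turn to finite density. By the *paired limit* we mean $\lambda\to0$ with $g\le-c_0v^2$ for some fixed $c_0>0$. On the electron side this is no restriction. Put $u=|g|/4t_*$.

**Theorem 3.** Let $e(\delta)$ be the ground energy per cell of $H$ on the infinite chain, at carrier density $\delta=|n-2|$. Let $\mu$ be any limit point of $E_1-E_0$. In the paired limit, for every $\rho>0$,

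$$
\frac{e(\rho u)-e(0)-\mu\rho u}{t_*u^3}\longrightarrow e_{\rm GY}(\rho). \tag{18}
$$

*Proof.* Let $|\mu'|\le v$. The last term of (14) dominates the contribution of the high modes and the $b$ modes to $\mu'Q$. So for every $L\ge1/\lambda$, the lowest eigenvalue of $\tilde H-\mu'Q$ lies between those of ${\cal H}(t_\pm,g_\pm)-\mu'N_a$.

Divide by $L$, let $L\to\infty$, and set $\mu'=t_*u^2\hat\mu$ with $\hat\mu$ fixed. In the paired limit, $t_\pm/t_*\to1$ and $g_\pm/g\to1$. By (3) and (4), both bounds, divided by $t_*u^3$, tend to $\min_\rho[e_{\rm GY}(\rho)-\hat\mu\rho]$.

The energy densities are convex in $\delta$. Convergence of their Legendre transforms for every $\hat\mu$ therefore implies (18). ∎

Since $e_{\rm GY}$ is strictly convex, any coexistence interval in this range of doping has width $o(u)$. The pairs do not collapse into a dense phase.

### 3.3 Analysis of spin gap and correlation functions

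For a smooth function $\chi$ on a circle of length $\ell$, put

$$c_\sigma(\chi)=(\ell/L)^{1/2}\sum_x\chi(x\ell/L)\,c_{x\sigma}.$$

**Theorem 4.** Fix $q$ and $\ell$, and take the paired limit with $uL\to\ell$. In each sector of spin and momentum, the levels of $\tilde H/(t_*u^2)$ with $Q=q$ converge to those of $H_{\rm GY}$ on the circle. If $q\equiv2\pmod4$, the ground-state expectation of every product of fields $c_\sigma(\chi)$ and $c_\sigma(\chi)^\dagger$ converges to its Gaudin-Yang value.

*Proof.* Identify the mode $k$ with the plane wave of wave number $kL/\ell$. Since $\Lambda<\pi/2$, the operator $D_<$ has no umklapp terms. It is a multiple of the compression of the continuum $\delta$ interaction. Also $(1-\Lambda^2)k^2\le\omega_k\le k^2$ on the low modes.

By (14), the rescaled levels are then bounded below by those of a continuum operator whose two coefficients tend to those of $H_{\rm GY}$. Its levels are continuous in these coefficients, because the $\delta$ interaction is infinitesimally form-bounded by the kinetic energy. The matching upper bound follows by taking fixed trigonometric polynomials as trial states, since these are a form core.

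For $q\equiv2\pmod4$, the Perron-Frobenius argument applies with $q/2$ particles of each spin. It shows that the ground state of $H_{\rm GY}$ is unique and overlaps the singlet Fermi sea.

By (14), the ground state of $\tilde H$ has weight $O(v^3)$ outside the subspace $N_>=N_b=0$. Its part inside that subspace is a minimizing sequence for $H_{\rm GY}$. It therefore converges in norm, up to a phase.

It remains to compare the fields. Since $\|a_k-c_k\|=O(k)$, we have $\|c(\chi)-a(\chi)\|\to0$. Write $O=[G_\theta,a(\chi)]=\sum_XO_X$. The terms $O_X$ are odd, and

$$\|O_X\|\le2\|G_{\theta,X}\|\,\|\chi\|_X,$$

where $\|\chi\|_X$ is the $\ell^2$ norm of the coefficients of $a(\chi)$ on $X$. Odd operators with disjoint supports anticommute, so

$$\|O\|^2\le\|\{O,O^\dagger\}\|\le2\sum_x\Big(\sum_{X\ni x}\|O_X\|\Big)^2\le C\lambda^2\|\chi\|_{\rm ring}^2.$$

Integrating over $\theta$ gives $\|W^\dagger c(\chi)W-a(\chi)\|\to0$. ∎

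The spin gap is a difference of levels. The finite-size form of the Luttinger relation is a ratio of such differences,

$$K_\rho=\frac{4\,\delta E}{E_{q+4}+E_{q-4}-2E_q},$$

where $\delta E$ is the lowest singlet excitation energy at momentum $2\pi/L$. By Theorem 4, this ratio and the rescaled spin gap converge to their Gaudin-Yang values.

Letting $\ell\to\infty$ afterwards at fixed $q/\ell=\rho$, we obtain a positive spin gap and $K_\rho=2\xi(y_0)^2>1$, where $y_0$ is fixed by (4). By the criterion used in [2-5], the scaling limit is a Luther-Emery superconductor at every $\rho=|n-2|/u>0$.

### 3.4 Phase boundary at half-filling

Finally we take $n=1$ and $U_{pd}=\infty$ in (1). Let $-U_*$ be the lowest eigenvalue, and $\varphi>0$ the eigenvector, of

$$
m\Delta\,\varphi_m-2t(\varphi_{m+1}+\varphi_{m-1})=-U_*\varphi_m,\qquad m\ge0,\quad\varphi_{-1}=0. \tag{19}
$$

As usual for a linear potential on a lattice [14], the decaying solution is a Bessel function, $\varphi_m=J_{m+U_*/\Delta}(4t/\Delta)$. So $U_*$ is the largest root of

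$$J_{U_*/\Delta-1}(4t/\Delta)=0.$$

**Theorem 5.** The insulator with one electron on each d site is a ground state for all large $L$ if and only if $\min(U_d,2\Delta)\ge U_*$.

*Proof.* Neighboring sites cannot both be occupied. Doubly occupied sites therefore cannot move, form or decay. Let $M$ be their number. For $M=0$, all electrons lie on one sublattice, and the energy is $0$ (the insulator) or $L\Delta$.

For $M\ge1$, join each occupied site to the empty site on its right to form a block. This leaves $2M$ vacancies, which lie alternately on d and p sites. They bound $M$ strings, possibly empty, of occupied p sites. Let $m_i$ count the singly occupied sites of string $i$. The potential energy is at least

$$M\min(U_d,2\Delta)+\Delta\sum_im_i.$$

Every hop exchanges a block with a vacancy and changes one $m_i$ by $\pm1$. At most two hops raise a given $m_i$, and at most two lower it.

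For any positive function $\Phi$ of the configuration ${\cal C}$, the ground energy is at least

$$\min_{\cal C}\Big[E_{\rm pot}({\cal C})-t\sum_{{\cal C}'\sim\,{\cal C}}\frac{\Phi({\cal C}')}{\Phi({\cal C})}\Big],$$

where ${\cal C}'$ runs over the configurations reached by one hop. Taking $\Phi=\prod_i\varphi_{m_i}$ and using (19) gives the lower bound $M[\min(U_d,2\Delta)-U_*]$. This proves sufficiency.

For necessity, consider an isolated string without double occupancy. Give it internal amplitude $\varphi_m$ and a slowly varying envelope in its position. Its energy is then arbitrarily close to $-U_*$.

One such string and one doubly occupied d site give energy close to $U_d-U_*$. A row of $j$ doubly occupied p sites, together with $j-1$ such strings, gives energy close to $2j\Delta-(j-1)U_*$. If $\min(U_d,2\Delta)<U_*$, then either the first energy is negative, or the second is negative for large $j$. ∎

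Equation (19) also gives the continued fraction

$$U_*=\cfrac{4t^2}{U_*+\Delta-\cfrac{4t^2}{U_*+2\Delta-\cdots}}.$$

For $t=1$ and $\Delta=2$, it yields $U_d^c=U_*\simeq1.492$. The value $1.236$ given in [2] is its first truncation, which omits strings with $m\ge2$.

## 4. Summary and discussion

We have proved that the repulsive d-p chain binds carriers at arbitrarily weak coupling, and we have found the binding energy and the pairing boundary to leading order. Theorems 1 and 2 hold at fixed coupling on arbitrarily long chains and use no Luttinger liquid assumption. At doping of order $U_{pd}^2$, the scaling limit is the attractive Gaudin-Yang gas.

There is no conflict with first-order g-ology, which applies at fixed filling. At the band edge the Bloch state lies on one sublattice, so the first-order contribution of $U_{pd}$ vanishes. The second-order attraction then controls a wedge of the phase diagram that reaches the noninteracting point. This agrees qualitatively with the Monte Carlo finding [5] that pairing is favored near $n=2$. Theorem 1 also allows an oxygen repulsion $U_p$, for which $g=U_p-\kappa U_{pd}^2$ on the electron side.

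Three limitations remain. We have not estimated $\lambda_0$ numerically. The finite-density spin gap and the exponents belong to the scaling limit, where we take them from the known solution [9]; we have not proved power-law decay as $r\to\infty$ at fixed nonzero coupling. We also do not decide whether this region connects to the strong-coupling regions reported in [2].
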